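\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\B}{\mathbb B^n}
\newcommand{\R}{\mathbb R}
\DeclareMathOperator{\osc}{osc}
\newenvironment{stmt}[1]{\par\medskip\noindent\textbf{#1.}\ \itshape}{\par\medskip}
\newenvironment{rem}[1]{\par\medskip\noindent\textbf{#1.}\ }{\par\medskip}

\title{Boundary limits for quasiregular mappings by counting spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Li and Villamor: a bounded quasiregular
mapping of the unit ball whose multiplicity in $B(0,r)$ is $O((1-r)^{-a})$ has
nontangential limits outside a set of Hausdorff dimension at most $a$. First we
show, by counting disjoint balls, that a continuous Sobolev mapping whose
$n$-energy grows at this rate converges along a chain of spheres at every
boundary point outside such a set.

We then apply this to quasiregular mappings, for which the maximum principle
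fills in the spheres. The same argument shows that the boundedness assumption
can be dropped altogether.
\end{abstract}

\maketitle

\section{Introduction}

This note concerns the boundary behavior of quasiregular mappings of the unit
ball $\B\subset\R^n$, $n\ge2$. These are the continuous mappings
$f\in W^{1,n}_{\rm loc}(\B;\R^n)$ for which there is a constant $K$ with
\[
|Df(x)|^n\le K\,J_f(x)\quad\text{for a.e. }x\in\B. \tag{1.1}
\]
Here $|Df|$ is the operator norm and $J_f=\det Df$. For $U\subset\B$ let
$n(y;f,U)$ be the number of points of $U$ that $f$ sends to $y$, and put
$N(f,U)=\sup_y n(y;f,U)$. Our hypothesis on $f$ will be
\[
N(f,B(0,r))\le C\,(1-r)^{-a},\qquad 0<r<1. \tag{1.2}
\]

\begin{stmt}{Definition 1.3}
A mapping $f$ has the nontangential limit $L\in\R^n$ at $\zeta\in\partial\B$ if,
for every $A>1$, we have $f(x)\to L$ as $x\to\zeta$ within the region
$\{x\in\B:|x-\zeta|\le A(1-|x|)\}$.
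\end{stmt}

In \S2 we prove a convergence theorem for Sobolev mappings, in which
quasiregularity plays no part. In \S3 we deduce from it the following result,
which is Theorem 3.11 of Li and Villamor [LV].

\begin{stmt}{Theorem 3.3}
Suppose that $f\colon\B\to\R^n$ is bounded and quasiregular and satisfies
{\rm(1.2)} with $0\le a<n-1$. Then $f$ has a nontangential limit at every point
of $\partial\B$ outside a set of Hausdorff dimension at most $a$.
\end{stmt}

Under these hypotheses Martio and Rickman [MR] obtained radial limits almost
everywhere, and Koskela, Manfredi and Villamor [KMV] bounded the dimension of
the exceptional set by $na/(1+a)$. Martio and Srebro [MS] reached the bound $a$
for locally injective mappings. For $n\ge3$ they also gave examples that attain
it, with $a$ arbitrarily close to $n-1$.

The proof in [LV] goes through Muckenhoupt weights, fine properties of weighted
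Sobolev functions, local estimates for $\mathcal A$-harmonic functions, and a
comparison of weighted capacity with Hausdorff measure. It builds on the work of
Manfredi and Villamor [MV] on monotone functions; see also Mizuta [Mi].

The method closest to ours is that of Koskela and Nieminen [KN], as developed by
\"Akkinen and Guo [AG] and by Tian and Xuan [TX]; see also \"Akkinen [Ak] for
radial limits under growth conditions. In [AG], where $J_f$ is integrable, the
oscillations of $f$ on Whitney cubes are summed along curves. The sum is
integrated against a Frostman measure and estimated by means of the shadows of
the cubes and H\"older's inequality. A second chaining argument then shows that
different curves give the same limit.

We make two simplifications. First, we ask only that the oscillation at scale
$2^{-k}$ be at most $k^{-2}$. The places where this fails can simply be counted,
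so no measure or capacity has to be put on the exceptional set. Second, we use
one ball at each scale, nearly tangent to $\partial\B$. These balls cover the
tip of every nontangential region, so there is no Whitney decomposition and no
second chaining argument. Beyond routine calculus with Sobolev functions, we
quote two classical facts: the Sobolev embedding on a sphere and the change of
variables formula. Both are stated where they are used.

At the end of \S3 a few more lines remove the boundedness assumption
(Theorem 3.5). Unbounded mappings are treated in [KMV] and [LV] under the
condition $|f(x)|\le C(1-|x|)^{-b}$, which is also assumed in the recent account
[AC]. We have not found the statement without a growth condition in the
literature.

\section{Existence of limits along chains of spheres}

We write $S(x,\rho)=\partial B(x,\rho)$, and $\osc(u,X)$ for the diameter of
$u(X)$. For $k\ge4$ and $\zeta\in\partial\B$ put
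\[
t_k=2^{-k},\qquad x_k=x_k(\zeta)=(1-t_k)\zeta,\qquad
r_k=\Bigl(1-\frac2k\Bigr)t_k,\qquad R_k=\Bigl(1-\frac1k\Bigr)t_k .
\]
Note that $B(x_k,R_k)\subset B(0,1-t_k/k)$.

\begin{stmt}{Definition 2.1}
A chain at $\zeta$ is a sequence of balls $D_k=B(x_k,\rho_k)$, defined for all
large $k$, with $r_k\le\rho_k\le R_k$.
\end{stmt}

\begin{stmt}{Theorem 2.2}
Let $u\in W^{1,n}_{\rm loc}(\B;\R^m)$ be continuous, let $a\ge0$, and suppose
that
\[
\int_{B(0,r)}|Du|^n\,dx\le C\,(1-r)^{-a},\qquad 0<r<1. \tag{2.3}
\]
Then for every $\zeta\in\partial\B$ outside a set of Hausdorff dimension at most
$a$ there are a chain $(D_k)$ at $\zeta$ and a point $L\in\R^m$ such that
$\max_{\partial D_k}|u-L|\to0$.
\end{stmt}

We need two lemmas. The first is the familiar oscillation estimate on spheres,
which goes back to Gehring [G]. The second records the geometry of chains.

\begin{stmt}{Lemma 2.4}
If $u\in W^{1,n}_{\rm loc}(\B;\R^m)$ is continuous and
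$\overline B(x,R)\subset\B$, then
\[
\int_0^R\osc(u,S(x,\rho))^n\,d\rho\le c\,R\int_{B(x,R)}|Du|^n,
\qquad c=c(n,m).
\]
\end{stmt}

\begin{proof}
The unit sphere $S$ has dimension $n-1<n$, so the Sobolev--Morrey embedding gives
$\osc(v,S)^n\le c\int_S|Dv|^n\,d\sigma$ for smooth $v$ (see [Au, Chapter 2]). For
smooth $u$, scaling turns this into
\[
\osc(u,S(x,\rho))^n\le c\,\rho\int_{S(x,\rho)}|Du|^n\,d\sigma ,
\]
and we integrate over $0<\rho<R$. The general case follows because the
mollifications of $u$ converge to $u$ on $\overline B(x,R)$ both uniformly and
in $W^{1,n}$.
\end{proof}

\begin{stmt}{Lemma 2.5}
Let $(D_k)$ be a chain at $\zeta$.

{\rm(i)} Consecutive spheres $\partial D_k$ and $\partial D_{k+1}$ intersect.

{\rm(ii)} Let $A>1$. Every $x\in\B$ that satisfies $|x-\zeta|\le A(1-|x|)$ and
is close enough to $\zeta$ lies in a ball $D_{k(x)}$, where $k(x)\to\infty$ as
$x\to\zeta$.
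\end{stmt}

\begin{proof}
(i) The centers are at distance $t_k/2$. Since $R_{k+1}<t_k/2\le r_k$ and
$R_k-r_{k+1}=(\frac12-\frac1k+\frac1{k+1})t_k<t_k/2$, we have
$0<\rho_k-\rho_{k+1}<t_k/2<\rho_k+\rho_{k+1}$. Hence the spheres meet.

(ii) Put $d=|x-\zeta|$ and define $k=k(x)$ by $Ad\le t_k<2Ad$. Since
$\langle\zeta-x,\zeta\rangle\ge1-|x|\ge d/A$,
\[
|x-x_k|^2=t_k^2-2t_k\langle\zeta-x,\zeta\rangle+d^2
\le t_k^2-\frac{t_kd}{A}<\Bigl(1-\frac1{2A^2}\Bigr)t_k^2 .
\]
As $r_k/t_k\to1$, the right side is less than $r_k^2$ for large $k$.
\end{proof}

\begin{proof}[Proof of Theorem 2.2]
Let $E_k$ be the set of $\zeta\in\partial\B$ such that
\[
\osc\bigl(u,S(x_k(\zeta),\rho)\bigr)>k^{-2}\quad
\text{for every }\rho\in[r_k,R_k].
\]
This interval has length $t_k/k$, and $R_k<t_k$. So Lemma 2.4 gives
\[
\int_{B(x_k(\zeta),R_k)}|Du|^n\ge\frac1{c\,k^{2n+1}},\qquad\zeta\in E_k .
\]
Points of $E_k$ at mutual distances at least $4t_k$ give disjoint balls
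$B(x_k(\zeta),R_k)$. All of these lie in $B(0,1-t_k/k)$, where the integral of
$|Du|^n$ is at most $Ck^a2^{ka}$ by (2.3). The number of such points is
therefore at most
\[
M_k=c\,C\,k^{2n+1+a}\,2^{ka}.
\]
Taking a maximal family of them, we cover $E_k$ by at most $M_k$ balls of radius
$4t_k$.

Let $E$ be the set of points that belong to infinitely many $E_k$. For each $j$
it is covered by the balls just found with $k\ge j$, and for $s>a$ we have
$\sum_{k\ge j}M_k(8t_k)^s\to0$ as $j\to\infty$. Thus $E$ has $s$-dimensional
Hausdorff measure zero for every $s>a$, and $\dim_HE\le a$.

If $\zeta\notin E$, there is a chain $(D_k)$ at $\zeta$ with
$\osc(u,\partial D_k)\le k^{-2}$. By Lemma 2.5(i) we can pick
$p_k\in\partial D_k\cap\partial D_{k+1}$. Both $p_{k-1}$ and $p_k$ lie on
$\partial D_k$, so $|u(p_k)-u(p_{k-1})|\le k^{-2}$, and $u(p_k)$ converges to
some $L\in\R^m$. Finally,
$\max_{\partial D_k}|u-L|\le k^{-2}+|u(p_k)-L|\to0$.
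\end{proof}

\section{Nontangential limits for quasiregular mappings}

Let $f\colon\B\to\R^n$ be quasiregular. The change of variables formula
[R, Proposition I.4.14] states that
$\int_U(g\circ f)\,J_f\,dx=\int_{\R^n}g(y)\,n(y;f,U)\,dy$ for open $U\subset\B$
and Borel $g\ge0$. Together with (1.1) it gives
\[
\int_{B(0,r)}(g\circ f)\,|Df|^n\,dx\le K\,N(f,B(0,r))\int_{\R^n}g\,dy. \tag{3.1}
\]
This is how the multiplicity enters, here as in [KMV] and [LV].

We also use the maximum principle. It follows at once from Reshetnyak's theorem
that nonconstant quasiregular mappings are open. To avoid that theorem we
include the standard direct proof (compare [IM]).

\begin{stmt}{Lemma 3.2}
If $D$ is a ball with $\overline D\subset\B$ and $L\in\R^n$, then
$\sup_D|f-L|\le\max_{\partial D}|f-L|$.
\end{stmt}

\begin{proof}
Otherwise, after a translation and a rotation of the target, we have $L=0$ and
$f_1(z)>\mu>\max_{\partial D}|f|$ for some $z\in D$ and some $\mu$. The function
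$v=\max(f_1-\mu,0)$ on $D$ has compact support, so
\[
\int_D dv\wedge df_2\wedge\dots\wedge df_n=0 .
\]
(For smooth functions this is Stokes' theorem, and it passes to $W^{1,n}$ by
mollification.) Almost everywhere the integrand equals $J_f$ where $f_1>\mu$,
while $\nabla v=0$ elsewhere. By (1.1) the integrand is thus at least
$|\nabla v|^n/K$. Hence $v\equiv0$, which contradicts $v(z)>0$.
\end{proof}

We can now prove the main result.

\begin{stmt}{Theorem 3.3}
Suppose that $f\colon\B\to\R^n$ is bounded and quasiregular and satisfies
{\rm(1.2)} with $0\le a<n-1$. Then $f$ has a nontangential limit at every point
of $\partial\B$ outside a set of Hausdorff dimension at most $a$.
\end{stmt}

\begin{proof}
In (3.1) let $g$ be the characteristic function of a ball containing $f(\B)$.
By (1.2), the mapping $u=f$ then satisfies (2.3). By Theorem 2.2, for every
$\zeta$ outside a set of dimension at most $a$ there are a chain $(D_k)$ at
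$\zeta$ and a point $L$ with $\max_{\partial D_k}|f-L|\to0$. Lemma 3.2 gives
$\sup_{D_k}|f-L|\to0$, and by Lemma 2.5(ii) $f$ has the nontangential limit $L$
at $\zeta$.
\end{proof}

\begin{rem}{Remarks 3.4}
1) The condition $a<n-1$ was not used; it only makes the conclusion nontrivial.
We do not address the question raised in [LV] of whether limits exist almost
everywhere when $a=n-1$. Nor do we recover the fine Hausdorff gauges that [AG]
obtains for integrable Jacobians, since we have been wasteful with powers of $k$.

2) Theorem 2.2 requires no maximum principle, so we may apply it to
$\Phi\circ f$ for a map $\Phi$ of our choice. Changing the target in this way is
an old device: [KMV] uses $y|y|^{\varepsilon-1}$, and in the plane Beurling [B]
and Carleson [C] use the spherical metric. Adding a $\log\log$ coordinate keeps
the limits finite and gives the following theorem. It contains the extension to
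mappings of polynomial growth in [LV, Remarks 3.15 and Theorem 3.16].
\end{rem}

\begin{stmt}{Theorem 3.5}
Every quasiregular mapping $f\colon\B\to\R^n$ that satisfies {\rm(1.2)} with
$0\le a<n-1$ has a finite nontangential limit at every point of $\partial\B$
outside a set of Hausdorff dimension at most $a$.
\end{stmt}

\begin{proof}
Define $\Phi\colon\R^n\to\R^n\times\R$ and $\Psi\colon\R^n\times\R\to\R^n$ by
\[
\Phi(y)=\Bigl(\frac y{1+|y|^2},\ \log\log(e+|y|^2)\Bigr),\qquad
\Psi(z,\tau)=\bigl(\exp(e^\tau)-e+1\bigr)z .
\]
Both are smooth, and $\Psi(\Phi(y))=y$. As $|y|\to\infty$ we have
$|D\Phi(y)|=O\bigl(1/(|y|\log|y|)\bigr)$. So $D\Phi$ is bounded, and
$g=|D\Phi|^n$ is integrable on $\R^n$ because $n\ge2$. The mapping
$u=\Phi\circ f$ is therefore continuous, lies in $W^{1,n}_{\rm loc}$, and
satisfies $|Du|^n\le(g\circ f)|Df|^n$. By (3.1) and (1.2) it satisfies (2.3).

Let $\zeta$, $(D_k)$ and $L$ be as in Theorem 2.2. Since $f=\Psi\circ u$ and
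$\Psi$ is continuous at $L$, we get $\max_{\partial D_k}|f-\Psi(L)|\to0$. By
Lemmas 3.2 and 2.5(ii), $f$ has the nontangential limit $\Psi(L)$ at $\zeta$.
\end{proof}

\end{document}
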